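# On the Classification and Solution of the Closing Subsets of the Canonical Quantum Simplicity Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quadratic simplicity constraints of SO(D+1) loop quantum gravity are anomalous at vertices. Bodendorfer, Thiemann and Thurn attached a closing subset of them to every linear recoupling scheme and argued that it is maximal, under an assumption on the internal indices. We show that these subsets are isolated examples in a continuous family. At an N-valent vertex and for every D ≥ 3, each real stable genus zero curve with N marked points defines a closing subset, which is maximal without that assumption. For D ≥ 4 the list is complete: every closing subset is contained in one of these. We then solve all of them, for arbitrary valence and edge labels. Each solution space is isomorphic to the space of SU(2) intertwiners by an explicit map, and the omitted constraints vanish weakly on it. The solution spaces form a vector bundle which connects all recoupling schemes.

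## 1 Introduction

General Relativity in D+1 dimensions can be formulated as an SO(D+1) gauge theory and quantised with loop methods [1, 2]. This formulation contains the simplicity constraints, which force the momenta to be simple bivectors. On edges, the corresponding operators select the simple representations [3, 2]. On vertices, their algebra does not close. Imposing all of them strongly leads to the Barrett-Crane intertwiner [4, 3], which has too few degrees of freedom to describe spatial geometry. Spin foam models therefore impose them weakly [5], and weak solutions in all dimensions have been built from coherent states [6].

A strong implementation was proposed in [7]. One picks a linear recoupling scheme and imposes only those constraints which make the intermediate representations simple. Theorem 1 of [7] states that this subset closes, and that it is maximal as long as constraints with different internal multi-indices are not superposed. Its solutions carry the same labels as SU(2) intertwiners. The authors left open whether the assumption is needed, whether other recoupling trees work, and whether the omitted constraints hold weakly. They singled out the arbitrary choice of the subset as the most prominent problem of the approach. To our knowledge, the range of possible choices has not been determined since.

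In this paper we determine it for D ≥ 4, and we solve every maximal choice. The constraints which appear are the Pfaffians of the Lax matrix of a Gaudin model [8]. We use one result from that field, the description of Gaudin subalgebras by Aguirre, Felder and Veselov [9]. It is stated in section 2.2.

The paper has three parts. In section 2, we construct the closing subsets and classify them (Theorem 1). In section 3, we compute their solution spaces (Theorem 2) and add some remarks. Section 4 compares the results with the literature, and section 5 concludes. An operator ordering identity is proved in the appendix.

## 2 The Closing Subsets of Vertex Constraints

### 2.1 Vertex Constraints and Closure

Let n = D+1 ≥ 4 and consider a vertex with N ≥ 3 outgoing edges $a,b,\ldots\in\{1,\dots,N\}$. Internal indices $I,J,\ldots$ run from 1 to n. We normalise the right invariant vector fields by

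$$[R_a^{IJ},R_b^{KL}]=\delta_{ab}\left(\delta^{JK}R_a^{IL}+\delta^{IL}R_a^{JK}-\delta^{IK}R_a^{JL}-\delta^{JL}R_a^{IK}\right).$$

For $u\in\mathbb R^N$, put $R_u=\sum_a u_aR_a$. The Gauß constraint is $G=R_{\mathbf 1}$, where $\mathbf 1=(1,\dots,1)$. For two bivectors we write

$$(X\wedge Y)^{IJKL}=X^{IJ}Y^{KL}+X^{KL}Y^{IJ}-X^{IK}Y^{JL}-X^{JL}Y^{IK}+X^{IL}Y^{JK}+X^{JK}Y^{IL}.\tag{2.1}$$

The building blocks of the simplicity constraint are the $R_a\wedge R_b$ [2]. Their factors commute, because I, J, K, L are distinct.

Let $\mathcal S$ be the space of real symmetric N×N matrices, and let $\Lambda^4=\Lambda^4\mathbb R^n$, with basis $\varepsilon_{IJKL}$. The most general real linear combination of building blocks is

$$C[\phi]=\frac12\sum_{I<J<K<L}\ \sum_{a,b}\phi^{IJKL}_{ab}\,(R_a\wedge R_b)^{IJKL},\qquad \phi\in\mathcal S\otimes\Lambda^4 .$$

This includes arbitrary superpositions of multi-indices.

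Let $\mathcal S_0\subset\mathcal S$ be spanned by the diagonal matrices and the matrices $(u_a+u_b)$. The former give the edge constraints. The latter give $R_u\wedge G$, and we call them of Gauß type. Both are always imposed. Given any edge d, every matrix is equivalent modulo $\mathcal S_0$ to one whose d-th row and column vanish. We call this the *d-gauge*.

**Definition.** A subspace $\mathcal C$ with $\mathcal S_0\otimes\Lambda^4\subset\mathcal C\subset\mathcal S\otimes\Lambda^4$ is *closing* if the following two conditions hold.

(C1) $\mathcal C$ is SO(n) invariant, so that it closes with the Gauß constraint.

(C2) For all $\phi,\phi'\in\mathcal C$ there are $\phi_s\in\mathcal C$, differential operators $A_s$ of order at most one and differential operators $B_{IJ}$ of order at most two, such that

$$\big[C[\phi],C[\phi']\big]=\sum_sA_s\,C[\phi_s]+B_{IJ}\,G^{IJ}.\tag{2.2}$$

The bound on the orders is the usual requirement that the structure functions have a classical limit. Without it every set would close, since $CC'-C'C$ has constraints on the right.

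### 2.2 The Constraints Associated to a Stable Curve

A point Σ of the real Deligne-Mumford space $\overline M_{0,N}(\mathbb R)$ consists of two pieces of data. The first is a tree with leaves 1, …, N whose nodes have valence at least three. The second is, at each node ν, a choice of distinct points of $\mathbb{RP}^1$, one for each branch at ν, up to Möbius transformations. The space $\overline M_{0,N}(\mathbb R)$ is a compact connected manifold of dimension N−3.

Choose coordinates in which all points are finite. Let $z^\nu_a$ be the point of the branch at ν which contains the leaf a, and set

$$v^\nu(z)_a=\frac1{z-z^\nu_a},\qquad U_\Sigma=\mathcal S_0+\operatorname{span}_{\nu,z}\,v^\nu(z)v^\nu(z)^T,\qquad \mathcal C_\Sigma=U_\Sigma\otimes\Lambda^4 .$$

A Möbius transformation only rescales $v^\nu$ and shifts it by a multiple of $\mathbf 1$, so $U_\Sigma$ is well defined. The constraints in $\mathcal C_\Sigma$ demand that the Lax matrices

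$$L_\nu(z)=\sum_a\frac{R_a}{z-z_a^\nu}$$

are simple for all z, that is $L_\nu(z)\wedge L_\nu(z)=0$. There are two extreme cases.

- If the tree has a single node, Σ is *smooth*. Writing $z_{ab}=z_a-z_b$, the poles of $L\wedge L$ give the edge constraints and
$$H_a=\sum_{b\ne a}\frac{R_a\wedge R_b}{z_{ab}}.\tag{2.3}$$
- If the tree is trivalent, $U_\Sigma$ is spanned by $\mathcal S_0$ and the matrices $1_P1_P^T$. Here P runs over the sets of leaves cut off by an inner edge, and $1_P$ is the indicator vector. For the linear tree, this is the subset of [7].

Suppose that an inner edge splits the leaves into P and $P^c$. Cutting it gives two curves Σ′ and Σ″, with leaves $P\cup\{*\}$ and $P^c\cup\{*\}$. Let ι′ and ι″ be the pull-backs of matrices along the maps which collapse $P^c$, respectively P, to ∗. The matrix $1_P1_P^T$ lies in $U_\Sigma$, being the coefficient of a double pole. Hence the definition gives

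$$U_\Sigma=\mathcal S_0+\iota'U_{\Sigma'}+\iota''U_{\Sigma''}.\tag{2.4}$$

For a set $Q=\{a,b,c,d\}$ of four edges, define

$$\pi_Q(\alpha)=(\alpha_{ab}+\alpha_{cd},\ \alpha_{ac}+\alpha_{bd},\ \alpha_{ad}+\alpha_{bc})\in\mathbb R^3/\mathbb R(1,1,1).$$

This map vanishes on $\mathcal S_0$. Let $\ell_Q(\Sigma)$ be the line spanned by $\pi_Q(z^\nu z^{\nu T})$, where ν is any node at which no three of the four points coincide. This line encodes the cross ratio of Q on Σ.

We need the following result of [9, section 2], which is proved there over any field. To translate it, pass to the N-gauge and send α to $\sum_{a<b<N}\alpha_{ab}t_{ab}$ in the Kohno-Drinfeld Lie algebra, modulo its central element $\sum t_{ab}$.

**Proposition** [9]. *Let $\mathcal S_0\subset U\subset\mathcal S$ satisfy $\dim\pi_Q(U)\le1$ for all $Q\ni N$. Then $\dim U/\mathcal S_0\le N-3$. Equality holds exactly for the spaces*

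$$\hat U_\Sigma=\{\alpha:\ \pi_Q(\alpha)\in\ell_Q(\Sigma)\text{ for all }Q\ni N\},\qquad\Sigma\in\overline M_{0,N}(\mathbb R),$$

*and $\Sigma\mapsto\hat U_\Sigma$ is an embedding into the Grassmannian.*

**Lemma.** *We have $\pi_Q(U_\Sigma)=\ell_Q(\Sigma)$ for all Q, and $U_\Sigma=\hat U_\Sigma$.*

*Proof.* For $v=v^\nu(z)$ we have $v_a-v_d=z^\nu_{ad}v_av_d$. This gives $\pi_Q(vv^T)=v_av_bv_cv_d\,\pi_Q(z^\nu z^{\nu T})$, which vanishes if three of the four points coincide. The first claim follows, and so $U_\Sigma\subset\hat U_\Sigma$.

It remains to show that $\dim U_\Sigma/\mathcal S_0\ge N-3$. For smooth Σ, use $Q=\{1,2,3,a\}$ and the linear independence of the N−3 functions $v_1v_2v_3v_a$ of z. Otherwise use (2.4) and induction. Restriction to P plus one leaf of $P^c$, and to $P^c$ plus one leaf of P, maps $U_\Sigma/\mathcal S_0$ onto the direct sum of the corresponding spaces for Σ′ and Σ″. This sum has dimension N−4, and the non-zero class of $1_P1_P^T$ lies in the kernel. ∎

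### 2.3 All Maximal Closing Subsets

**Theorem 1.** *Consider an N-valent vertex.*

*(a) For D ≥ 3 and every $\Sigma\in\overline M_{0,N}(\mathbb R)$, the set $\mathcal C_\Sigma$ is closing. No strictly larger subspace of $\mathcal S\otimes\Lambda^4$ satisfies (C2), whether or not it satisfies (C1).*

*(b) For D ≥ 4, every closing set is contained in some $\mathcal C_\Sigma$. The maximal closing sets are therefore in bijection with $\overline M_{0,N}(\mathbb R)$.*

*(c) For D = 3, the $\mathcal C_\Sigma$ are exactly the closing sets of largest dimension. For N ≥ 5, there are closing sets contained in none of them.*

*Proof.* **Step 1: closure.** Condition (C1) is clear. In this step, $i,j,\ldots$ label index pairs I<J, and $[T^i,T^j]=f^{ij}{}_kT^k$ are the commutation relations of so(n). A four-form ω is then a symmetric matrix $\omega_{ij}$, and

$$C[uu^T\otimes\omega]=\tfrac12\,\omega_{ij}R_u^iR_u^j .$$

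Gauß type constraints have the form $A_iG^i$ with $A_i$ of first order. For $\phi\in\mathcal C_\Sigma$, the commutator

$$[A_iG^i,C[\phi]]=A_i[G^i,C[\phi]]+[A_i,C[\phi]]G^i$$

is of the form (2.2). Such terms may therefore be added or dropped freely. The diagonal matrices are coefficients of double poles of $v^\nu v^{\nu T}$. So it suffices to commute the constraints belonging to $u=v^\nu(z)$ and $v=v^{\nu'}(z')$. We may assume z ≠ z′, since any infinite set of values of z spans the same space of matrices.

We may also shift u and v by multiples of $\mathbf 1$. This can be used to make their componentwise product constant:

- If ν = ν′, put $t=1/(z'-z)$. Then $(u_a+t)(v_a-t)=-t^2$ for all a.
- If ν ≠ ν′, then u is constant on the branch at ν which contains ν′, and v is constant on the branch at ν′ which contains ν. These two branches cover all leaves. After subtracting the constants, $u_av_a=0$.

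So let $u_av_a=\kappa$ for all a, and put $X=R_u$, $Y=R_v$. Then $[X^i,Y^j]=\kappa f^{ij}{}_kG^k$. We use the identity

$$\tfrac12\,\omega_{ij}\,[T^i,[T^j,T^k]]=-2\,\omega_{kl}T^l .\tag{2.5}$$

By covariance it is enough to check it for $\omega=\varepsilon_{1234}$. The operator $T^{12}T^{34}-T^{13}T^{24}+T^{14}T^{23}$, taken in the adjoint representation, maps $T^{12}$ to $-2T^{34}$. It annihilates $T^{IJ}$ if J > 4. This proves (2.5).

Moving G to the right and using (2.5), we find

$$O^j:=\left[X^j,\tfrac12\eta_{kl}Y^kY^l\right]=\kappa\,\eta_{kl}f^{jk}{}_mY^lG^m-2\kappa\,\eta_{jl}Y^l .$$

Write ≡ for equality up to terms $B_iG^i$ with $B_i$ of order at most two. A second application of (2.5) gives

$$\begin{aligned}\left[\tfrac12\omega_{ij}X^iX^j,\tfrac12\eta_{kl}Y^kY^l\right]&=\tfrac12\omega_{ij}\,(X^iO^j+O^jX^i)\\&\equiv-\kappa(\omega\eta)_{il}(X^iY^l+Y^lX^i)+2\kappa(\omega\eta)_{il}Y^lX^i\\&=-\kappa(\omega\eta)_{il}[X^i,Y^l]\equiv0 .\end{aligned}$$

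Hence $\mathcal C_\Sigma$ is closing.

**Step 2: a first necessary condition.** Let $\mathcal C$ satisfy (C2). We take principal symbols in (2.2) at a fixed value of the holonomies. The $R_a^{IJ}$ become commuting variables, $A_s$ becomes linear and $B_{IJ}$ quadratic. The left hand side becomes

$$\{C[\phi],C[\phi']\}=\sum_e\sum_{I,J,K}R_e^{IJ}\,\phi_e^{IK}\,\phi_e'^{\,KJ},\qquad\phi_e^{IK}:=\sum_b\sum_{L<M}\phi^{IKLM}_{eb}R_b^{LM}.\tag{2.6}$$

Suppose that $\phi^{123K}=\alpha\,\delta_{K4}$, and put $\beta=\phi'^{\,1234}$. Fix $Q=\{a,b,c,d\}$ and bring φ and φ′ into the d-gauge.

We evaluate (2.6) on bivectors with indices in {1,2,3} only, written as vectors $\vec R=(R^{23},R^{31},R^{12})$. Let $\vec R_a,\vec R_b,\vec R_c$ be the standard basis, let $\vec R_d$ be minus their sum, and let all other $\vec R_e$ vanish. All building blocks and G vanish on this configuration. Only K = 4 contributes to (2.6), and we obtain

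$$0=\sum_{e,e',e''\in\{a,b,c\}}\alpha_{ee'}\beta_{ee''}\det(\vec R_e,\vec R_{e'},\vec R_{e''})=\pm\det\begin{pmatrix}\alpha_{ab}&\alpha_{ac}&\alpha_{bc}\\\beta_{ab}&\beta_{ac}&\beta_{bc}\\1&1&1\end{pmatrix}.$$

Thus

$$\pi_Q(\alpha)\text{ and }\pi_Q(\beta)\text{ are linearly dependent.}\tag{2.7}$$

If $\mathcal C\supset\mathcal C_\Sigma$, we may take $\phi=\alpha\otimes\varepsilon_{1234}$ with any $\alpha\in U_\Sigma$. By (2.7) and the Lemma, $\phi'^{\,1234}\in U_\Sigma$ for every $\phi'\in\mathcal C$. The same argument applies to the other components of φ′. This proves (a).

**Step 3: reduction to a space of matrices.** Now let $\mathcal C$ be closing, and put $U=\{\phi^{1234}:\phi\in\mathcal C\}$. By (C1), $\mathcal C\subset U\otimes\Lambda^4$.

Let $\alpha=\phi^{1234}\in U$. Average φ over the diagonal sign matrices $g\in SO(n)$ with the weight $g_{11}g_{22}g_{33}g_{44}$. Two distinct sets of four indices define the same character of this group only if they are complementary. Averaging, and then rotating in the 45-plane, therefore shows that $\mathcal C$ contains

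$$\alpha\otimes\varepsilon_{1234}+\alpha'\otimes\varepsilon_{5678}\qquad\text{and, if }n\geq5,\qquad\alpha\otimes\varepsilon_{1235}\pm\alpha'\otimes\varepsilon_{4678}.\tag{2.8}$$

The terms with α′ are present only for n = 8. Applying (2.7) to the first element gives

$$\dim\pi_Q(U)\le1\quad\text{for all }Q.\tag{A}$$

For D = 3, we have $\mathcal C=U\otimes\varepsilon_{1234}$, and the first statement of (c) follows from the Proposition.

For the second statement, note that in D = 3 the edge constraints are Casimir operators and each $C[\phi]$ is gauge invariant. So $U=\mathcal S_0+\mathbb R\alpha$ is closing for any α. The projective spaces $\mathbb P(U_\Sigma/\mathcal S_0)$ sweep out a set of dimension at most 2N−7. For N ≥ 5, this is less than $\dim\mathbb P(\mathcal S/\mathcal S_0)=N(N-3)/2-1$. This proves (c).

**Step 4: a second necessary condition for D ≥ 4.** Let φ and φ′ be the two elements in (2.8). We extract the coefficient of $R_a^{12}R_b^{14}R_c^{25}$ from (2.6). The α′ terms do not contribute, since they leave indices larger than 5 in every monomial. The contracted index must be K = 3, and (I,J) must be (4,1), (2,5) or (2,1). These three terms add up to

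$$\theta^a_{bc}(\alpha):=\alpha_{ab}\alpha_{bc}+\alpha_{ac}\alpha_{bc}-\alpha_{ab}\alpha_{ac}.$$

Consider the same coefficient on the right hand side of (2.2). Every monomial of $C[\phi_s]$ has four distinct indices, so $C[\phi_s]$ must supply the factor $R_b^{14}R_c^{25}$. The terms $A_sC[\phi_s]$ therefore contribute $\gamma^a_{bc}$ with $\gamma^a\in U$. The Gauß terms contribute three arrays, each of which is independent of one of a, b, c.

It follows that $\theta^a_{bc}-\theta^d_{bc}$ is an element of U plus a matrix $(u_b+u'_c)$. The latter must be symmetric, so it lies in $\mathcal S_0$. Hence

$$\theta^a(\alpha)-\theta^d(\alpha)\in U\quad\text{for all }\alpha\in U\text{ and all }a,d.\tag{B}$$

If α is in the d-gauge, then $\theta^d=0$ and $\theta^a$ is again in the d-gauge. In that case (B) says that $\theta^a\in U$.

**Step 5: classification.** We show by induction on N that any $U\supset\mathcal S_0$ satisfying (A) and (B) lies in some $U_\Sigma$. For N = 3 we have $\mathcal S=\mathcal S_0$, and there is nothing to prove.

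Call two disjoint sets P, P′ of at least two edges each *separated* if

$$\alpha_{be}+\alpha_{cd}=\alpha_{bd}+\alpha_{ce}\qquad\text{for all }\alpha\in U,\ \ b,c\in P,\ \ d,e\in P'.$$

*Case 1: there is a separated pair.* Choose a maximal one, fix $d\in P'$ and work in the d-gauge. Separation then means that $\alpha_{be}=:y_e$ is independent of $b\in P$ for each $e\in P'$.

Suppose that some edge a lies in neither set. Since $\theta^a\in U$,

$$0=\theta^a_{be}-\theta^a_{ce}=(\alpha_{ab}-\alpha_{ac})(y_e-\alpha_{ae})\qquad(b,c\in P,\ e\in P').$$

So for each α, either $\alpha_{ab}$ is independent of $b\in P$, or $\alpha_{ae}=y_e$ for all $e\in P'$. A vector space is not the union of two proper subspaces, so one of the two alternatives holds for all α. The first allows us to add a to P′, and the second allows us to add a to P. Both contradict maximality. Therefore $P'=P^c$.

Modulo $\mathcal S_0$, every $\alpha\in U$ can now be made to vanish on $P\times P^c$ and on the diagonal. It then equals $\iota'\alpha'+\iota''\alpha''$, where α′ and α″ are its restrictions to $P\cup\{d\}$ and to $P^c\cup\{b\}$ for some $b\in P$.

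Conditions (A) and (B) are inherited by restrictions. By induction, the two restrictions of U lie in some $U_{\Sigma'}$ and $U_{\Sigma''}$. Gluing the two curves, (2.4) gives $U\subset U_\Sigma$.

*Case 2: there is no separated pair.* Choose a generic $\alpha\in U$ in the N-gauge. For distinct b, c, e < N, the entries $\alpha_{bc},\alpha_{ce},\alpha_{eb}$ are then pairwise different. By (A), $\pi_Q(U)=\mathbb R\,\pi_Q(\alpha)$ for all $Q\ni N$. For distinct $b,c\in\{2,\dots,N-1\}$, put

$$r_{bc}=\frac{\alpha_{1c}-\alpha_{bc}}{\alpha_{1b}-\alpha_{bc}} .$$

These numbers are finite, differ from 0 and 1, and satisfy $r_{bc}r_{cb}=1$. Expanding both sides verifies the polynomial identity

$$\sum_{\rm cyc}\theta^1_{bc}\,(\alpha_{ce}-\alpha_{eb})=\prod_{\rm cyc}(\alpha_{1c}-\alpha_{bc})-\prod_{\rm cyc}(\alpha_{1b}-\alpha_{bc}),$$

where the sum and the products run over the cyclic permutations of (b,c,e). The left hand side vanishes by (A), applied to α and $\theta^1$ with $Q=\{b,c,e,N\}$. Hence $r_{bc}r_{ce}r_{eb}=1$.

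We can therefore write $r_{bc}=z_b/z_c$ with distinct non-zero real numbers $z_b$. Setting $z_1=0$ and solving for $\alpha_{bc}$, we get

$$\alpha_{bc}=\frac{\alpha_{1b}z_b-\alpha_{1c}z_c}{z_b-z_c}\qquad\text{for all distinct }b,c<N.$$

Thus $\alpha_{bc}z_{bc}+\alpha_{ce}z_{ce}+\alpha_{eb}z_{eb}=0$ for all triples. This is the statement $\pi_Q(\alpha)\in\ell_Q(\Sigma)$ for $Q=\{b,c,e,N\}$ and the smooth curve $\Sigma=(z_1,\dots,z_{N-1},\infty)$. By the Lemma, $U\subset U_\Sigma$. This proves (b). ∎

## 3 The Solution Spaces of the Maximal Closing Subsets

### 3.1 An Explicit Map to SU(2) Intertwiners

The edge constraints restrict each edge to a simple representation $V_{\lambda_a}$, with highest weight $(\lambda_a,0,\dots,0)$. These are the only irreducible representations on which $R\wedge R$ vanishes [3]. We realise $V_\lambda$ as the polynomials of degree λ in $x\in\mathbb C^n$ modulo $x\cdot x$, with $R^{IJ}=x^I\partial^J-x^J\partial^I$.

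Fix $\lambda=(\lambda_1,\dots,\lambda_N)$ and put $J=\frac12\sum_a\lambda_a$. We compare two spaces.

- $\mathcal K_\Sigma$ is the space of SO(n) invariant elements of $\bigotimes_aV_{\lambda_a}$ which are annihilated by $\mathcal C_\Sigma$. For smooth Σ, we also write $\mathcal K_z$.
- $\mathcal J$ is the space of SU(2) intertwiners with spins $j_a=\lambda_a/2$. We realise it as the invariant polynomials of degree $\lambda_a$ in spinors $\xi_a\in\mathbb C^2$.

Write $[\xi\eta]=\xi^0\eta^1-\xi^1\eta^0$. For distinct $z_1,\dots,z_N$ and $\psi\in\mathcal J$, define

$$Z=\exp\Big(\sum_{a<b}\frac{(x_a\cdot x_b)\,[\xi_a\xi_b]}{z_b-z_a}\Big),\qquad\Phi_z\psi=\psi(\partial_\xi)\,Z\big|_{\xi=0}.\tag{3.1}$$

The result is a polynomial in the $x_a\cdot x_b$, of degree $\lambda_a$ in $x_a$.

To construct a map in the opposite direction, we use n ≥ 4 to choose vectors $m_\sigma,f_\sigma\in\mathbb C^n$, σ = 0, 1, with

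$$m_\sigma\cdot m_\tau=f_\sigma\cdot f_\tau=0,\qquad m_\sigma\cdot f_\tau=\epsilon_{\sigma\tau},\qquad\epsilon_{01}=1.$$

Let W be the orthogonal complement of their span. The vectors $p_\sigma(z)=m_\sigma+zf_\sigma$ span a null plane Π(z), and the $f_\sigma$ span a null plane Π(∞). For an SO(n) intertwiner F, we restrict the a-th argument to $\Pi(z_a)$:

$$(\Psi_zF)(\eta)=F\big(x_a=\eta_a^\sigma\,p_\sigma(z_a)\big).\tag{3.2}$$

The group SL(2,ℂ) acting on the index σ is a subgroup of SO(n,ℂ). Hence $\Psi_zF\in\mathcal J$.

**Theorem 2.** *Let D ≥ 3, and let N ≥ 3 and λ be arbitrary.*

*(a) For smooth Σ, the map $\Phi_z$ is an isomorphism from $\mathcal J$ onto $\mathcal K_z$. Its inverse is $\Psi_z/(J+1)!$. If J is not an integer, both spaces vanish.*

*(b) For every Σ, there is an orthogonal decomposition*

$$\mathcal K_\Sigma\cong\bigoplus_\mu\bigotimes_\nu\mathcal K_{z^\nu},\tag{3.3}$$

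*where μ runs over the labellings of the inner edges by simple representations. Applying the unitary $\Phi_{z^\nu}(\Phi_{z^\nu}^\dagger\Phi_{z^\nu})^{-1/2}$ at each node gives a unitary map $\mathcal J\to\mathcal K_\Sigma$. For the linear tree, it inverts the map of [7], up to the phases of the basis vectors.*

*(c) The spaces $\mathcal K_\Sigma$ form a continuous vector bundle of rank $\dim\mathcal J$ over $\overline M_{0,N}(\mathbb R)$.*

*(d) All simplicity constraints hold weakly: $\langle F,(R_a\wedge R_b)F'\rangle=0$ for all a, b and all $F\in\mathcal K_\Sigma$, $F'\in\mathcal K_{\Sigma'}$, for any Σ and Σ′.*

*Proof.* **Step 1: $\Phi_z$ produces solutions.** Put $v_a=1/(z-z_a)$. Using $v_a-v_b=z_{ab}v_av_b$, we find

$$L^{IJ}(z)Z=-\left(Y_0^IY_1^J-Y_0^JY_1^I\right)Z,\qquad Y_\sigma=\sum_av_a\,\xi_a^\sigma x_a .$$

If I, J, K, L are distinct, $L^{KL}$ commutes with multiplication by $Y_\sigma^I$ and $Y_\sigma^J$. Therefore $(L\wedge L)Z$ equals Z times the wedge square of a simple bivector, which is zero. Hence $\Phi_z\mathcal J\subset\mathcal K_z$.

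**Step 2: $\Psi_z\Phi_z=(J+1)!$.** Under the substitution (3.2), we have $x_a\cdot x_b=(z_b-z_a)[\eta_a\eta_b]$. By the Cauchy-Binet formula, Z becomes $\exp\det M$ with $M=\sum_a\eta_a\xi_a^T$. We now use the standard integral (see e.g. [10])

$$\int_{SU(2)}dg\ e^{\operatorname{tr}(gM)}=\sum_{k\ge0}\frac{(\det M)^k}{k!\,(k+1)!}.$$

Apply $\psi(\partial_\xi)$ at ξ = 0. The left hand side gives $\int dg\,\psi(g\eta)=\psi(\eta)$, and on the right hand side only k = J contributes. Comparing with $\exp\det M$ proves the claim.

**Step 3: $\Psi_z$ is injective on $\mathcal K_z$.** Write $R(p,q)=p_Iq_JR^{IJ}$. This operator maps the linear function $x\cdot t$ to $(q\cdot t)\,x\cdot p-(p\cdot t)\,x\cdot q$. Define

$$h_a=R_a\big(f_0,p_1(z_a)\big)+R_a\big(p_0(z_a),f_1\big),\qquad h=\sum_ah_a .$$

The linear function $x_a\cdot t$ has $h_a$-weight +1 for $t\in\Pi(z_a)$, weight 0 for $t\in W$, and weight −1 for $t\in\Pi(\infty)$. Decompose $F\in\mathcal K_z$ as $F=\sum_kF_k$ with $hF_k=kF_k$. We need two facts about this decomposition.

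(i) The lowest possible component $F_{-2J}$ is a polynomial in the $x_a\cdot f_\sigma$ alone. These are coordinates on $\Pi(z_a)$, and all other monomials vanish there. So $\Psi_zF=0$ if and only if $F_{-2J}=0$.

(ii) $F_k=0$ for k > 0. Indeed, F is annihilated by $G(f_0,m_1)+G(m_0,f_1)$. It is therefore a sum of monomials with equally many factors $x\cdot m_\sigma$ and $x\cdot f_\sigma$. Substituting $m_\sigma=p_\sigma(z_a)-z_af_\sigma$ produces only weights k ≤ 0.

Let F ≠ 0, and let $F_k$ be its lowest non-vanishing component. We will show that k = −2J.

Fix an edge a, and abbreviate $p_\sigma=p_\sigma(z_a)$, $R=R_a$ and $K=\sum_{b\ne a}R_b/z_{ab}$. The elements of so(n,ℂ) of negative weight are spanned by the R(r,s) with $(r,s)=(f_0,f_1)$, which has weight δ = −2, and with $(r,s)=(f_\sigma,w)$, $w\in W$, which have weight δ = −1. For such a pair, we evaluate the constraint (2.3) on the four vectors $p_0,p_1,r,s$:

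$$\begin{aligned}\big[&R(p_0,p_1)K(r,s)+R(r,s)K(p_0,p_1)-R(p_0,r)K(p_1,s)\\&-R(p_1,s)K(p_0,r)+R(p_0,s)K(p_1,r)+R(p_1,r)K(p_0,s)\big]F=0.\end{aligned}\tag{3.4}$$

Inside $R_b$, we substitute $p_\sigma=p_\sigma(z_b)+z_{ab}f_\sigma$. For $t\in\{r,s\}$, the Gauß constraint $G(f_\sigma,t)F=0$ gives

$$K(p_\sigma,t)F=\Big[\sum_{b\ne a}\frac{R_b(p_\sigma(z_b),t)}{z_{ab}}-R(f_\sigma,t)\Big]F .$$

Similarly, $R_b(p_0,p_1)=R_b(p_0(z_b),p_1(z_b))+z_{ab}h_b+z_{ab}^2R_b(f_0,f_1)$. The Gauß constraint $G(f_0,p_1)+G(p_0,f_1)$ reads $\big(h+2\sum_bz_{ab}R_b(f_0,f_1)\big)F=0$. Together, these give

$$K(p_0,p_1)F=\Big[\sum_{b\ne a}\frac{R_b(p_0(z_b),p_1(z_b))}{z_{ab}}+\tfrac12h-h_a\Big]F .$$

Insert both expressions into (3.4). The first term of (3.4), and all terms coming from the sums over b, have weight δ+2. The remaining terms have weight δ and add up to $\frac12R(r,s)h+\Theta$, where

$$\begin{aligned}\Theta=\;&-R(r,s)h_a+R(p_0,r)R(f_1,s)+R(p_1,s)R(f_0,r)\\&-R(p_0,s)R(f_1,r)-R(p_1,r)R(f_0,s).\end{aligned}\tag{3.5}$$

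This operator involves only the edge a. In the appendix, we show that the edge constraint implies $\Theta=-2R(r,s)$. The component of weight k+δ of (3.4) is therefore

$$\left(\tfrac k2-2\right)R_a(r,s)F_k=0 .$$

By (ii), the prefactor is non-zero. So $F_k$ is annihilated by all generators of negative weight, on every edge.

By the Poincaré-Birkhoff-Witt theorem, the submodule generated by $F_k$ under N copies of so(n,ℂ) then has only weights ≥ k. Since $\bigotimes_aV_{\lambda_a}$ is irreducible under these N copies, k = −2J. By (i), $\Psi_zF\ne0$. Together with steps 1 and 2, this proves (a).

**Step 4: gluing.** Suppose that an inner edge of Σ splits the leaves into P and $P^c$. The space of SO(n) intertwiners is an orthogonal sum over the irreducible representation Λ on this edge. Each summand is the tensor product of the intertwiner spaces on the two sides.

In (2.4), the constraints from Σ′ act on the first factor only, with $\sum_{a\notin P}R_a$ acting as the generator on the leg Λ. Likewise, the constraints from Σ″ act on the second factor only. They include the edge constraint on the leg Λ. An operator acting on one irreducible leg annihilates a non-zero invariant tensor only if it vanishes on that leg. Hence Λ must be simple, and

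$$\mathcal K_\Sigma\cong\bigoplus_\mu\mathcal K_{\Sigma'}\otimes\mathcal K_{\Sigma''}.$$

Iterating gives (3.3). The space $\mathcal J$ has the same orthogonal decomposition, with spins μ/2 on the inner edges. At a trivalent node, the spaces have dimension at most one. This proves (b).

**Step 5: continuity and weak vanishing.** By the Proposition and the Lemma, $\mathcal C_\Sigma$ depends continuously on Σ. So $\mathcal K_\Sigma$ is the kernel of a continuous family of linear maps, and by (b) its dimension is constant. This proves (c).

By (a) and (3.3), every solution is invariant under the full group O(n). The reflection of the I-th axis is unitary and reverses the sign of $(R_a\wedge R_b)^{IJKL}$. This proves (d). ∎

### 3.2 Remarks

1. As an example, take N = 4 and all $\lambda_a=1$. By (3.1) and the Plücker relation, $\mathcal K_z$ consists of the tensors
$$c_1(x_1\cdot x_2)(x_3\cdot x_4)+c_2(x_1\cdot x_3)(x_2\cdot x_4)+c_3(x_1\cdot x_4)(x_2\cdot x_3)$$
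with $z_{12}z_{34}\,c_1-z_{13}z_{24}\,c_2+z_{14}z_{23}\,c_3=0$. As the cross ratio runs through $\mathbb{RP}^1$, this plane rotates about the Barrett-Crane intertwiner $c_1=c_2=c_3$. The three recoupling schemes are the three values at which two points collide.

2. Some choice is unavoidable. The permutations of Q act irreducibly on the two-dimensional range of $\pi_Q$. By (A), a closing set which is invariant under all permutations of the edges therefore contains nothing beyond $\mathcal S_0\otimes\Lambda^4$.

3. The continuous family allows choices which are fixed by the embedded graph. Suppose that N = D+2 and that the tangent directions of the edges are in general position in $\mathbb{RP}^{D-1}$. By a classical theorem, they lie on a unique rational normal curve. This defines a smooth Σ, which is diffeomorphism invariant and does not refer to an ordering of the edges.

4. A Möbius transformation multiplies $\Phi_z$ by a non-zero number. The unitary map of Theorem 2(b) is therefore determined by Σ up to one phase for each labelling μ. Part (c) asserts the continuity of the subspaces. We make no claim about the continuity of the unitary maps where the tree changes.

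## 4 Comparison to Existing Approaches

### 4.1 Recoupling Schemes and Weak Solutions

The subsets of [7] are the finitely many points of $\overline M_{0,N}(\mathbb R)$ which belong to linear trees. The idea of imposing a closing subset, and of testing it against SU(2) intertwiners, is due to that paper. Theorem 1(a) removes its assumption on multi-indices and covers the other recoupling trees mentioned in its section 2.3. Theorem 2(d) answers the question about weak vanishing raised there. For D ≥ 4, this last point already follows from gauge invariance.

The coherent intertwiners of [6] solve the constraints weakly and have an interpretation in terms of polytopes. The states found here solve a maximal closing subset strongly, for all spins. We have not studied their semiclassical geometry.

### 4.2 Gaudin Models

For D = 3, there is only one multi-index and so(4) = su(2) ⊕ su(2). The operator (2.3) is then proportional to the difference of two SU(2) Gaudin Hamiltonians. In this case, the first statement of Theorem 1(c) is a translation of [9].

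For smooth Σ, the dimension count of Theorem 2 in D = 3 is equivalent to the simplicity of the spectrum of these Hamiltonians for real $z_a$. This is known [11], and it was extended to all real stable curves in [12]. The solutions are spanned by the vectors $\psi\otimes\psi$, with ψ a joint eigenvector. This realises, at a single vertex, the picture suggested in remark 6 of [7, section 2.3].

For D ≥ 4, the operators (2.3) are not gauge invariant and are not Gaudin Hamiltonians, so these results do not apply. Condition (B) has no counterpart in [9]. It is the reason why all closing sets can be classified, and not only those of largest dimension.

### 4.3 Free Fields and Affine Algebras

The function Z in (3.1) is a correlation function of free symplectic bosons with values in $\mathbb C^n\otimes\mathbb C^2$. Gaiotto [13] used correlation functions of this kind to construct kernels which intertwine Gaudin Hamiltonians. For n = 4, Z is essentially the integrand of his kernel. Step 3 in the proof of Theorem 2 supplies the converse needed here: the free field formula produces *all* solutions, in every dimension.

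The coefficient −2 in (2.5) is the level at which the quadratic Pfaffians are singular vectors for the affine algebra of so(n) [14, 15]. The closure of $\mathcal C_\Sigma$ can be viewed as a finite dimensional counterpart of this fact. Our proofs do not use the results of [11–15].

## 5 Discussion and Conclusions

For D ≥ 4, we have determined all ways of imposing the vertex simplicity constraints strongly through a closing set of linear combinations of the building blocks. The maximal choices form the connected manifold $\overline M_{0,N}(\mathbb R)$, and the recoupling schemes are its most degenerate points.

Every maximal choice leaves exactly the degrees of freedom of an SU(2) intertwiner. For D ≥ 4, the agreement with the SU(2) theory observed in [7] is thus a consequence of closure and maximality alone. In particular, no other maximal closing set produces intertwiner spaces whose size depends on D.

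Our results are kinematical. We have not shown that the Hamiltonian constraint preserves any of the spaces $\mathcal K_\Sigma$, or that different choices of Σ lead to equivalent dynamics. For D = 3 and N ≥ 5, the maximal closing sets of smaller dimension remain unclassified.

## Appendix A: An Ordering Identity in Simple Representations

We show that the operator (3.5) equals $-2R(r,s)$ on $V_\lambda$. We use $h_a=R(f_0,p_1)+R(p_0,f_1)$, $p_\sigma\cdot f_\tau=\epsilon_{\sigma\tau}$, and

$$[R(p,q),R(r,s)]=(q\cdot r)R(p,s)-(p\cdot r)R(q,s)+(q\cdot s)R(r,p)-(p\cdot s)R(r,q).$$

For $(r,s)=(f_0,f_1)$, equation (3.5) reduces to

$$\Theta=[h_a,R(f_0,f_1)]=-2R(f_0,f_1).$$

For $(r,s)=(f_0,w)$, it becomes

$$\Theta=[R(f_0,p_1),R(f_0,w)]+\Big(R(p_0,f_0)R(f_1,w)-R(f_0,w)R(p_0,f_1)+R(p_0,w)R(f_0,f_1)\Big).$$

Write each of the three products in the large bracket as half an anticommutator plus half a commutator. By (2.1), the anticommutators add up to $\frac12(R\wedge R)(p_0,f_0,f_1,w)$, which vanishes on $V_\lambda$. The commutators are

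$$[R(f_0,p_1),R(f_0,w)]=[R(p_0,f_0),R(f_1,w)]=[R(p_0,w),R(f_0,f_1)]=-R(f_0,w)$$

and $[R(f_0,w),R(p_0,f_1)]=0$. Hence

$$\Theta=\left(-1-\tfrac12-\tfrac12\right)R(f_0,w)=-2R(f_0,w).$$

The case $(r,s)=(f_1,w)$ follows by applying the rotation $(p_0,p_1,f_0,f_1)\mapsto(p_1,-p_0,f_1,-f_0)$.
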